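\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\O{\mathcal{O}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\kk{\Bbbk}
\def\GL{{\rm GL}}
\def\op{{\rm op}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Aut{{\rm Aut}}
\def\Ho{{\rm Ho}}

\title{Frobenius twists and splendid Rickard equivalences in $\GL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a prime power and $\ell$ a prime not dividing $q$. Huang, Li and Zhang showed that the Chuang--Rouquier equivalence between a unipotent $\ell$-block of $\GL_n(q)$ with abelian defect groups and its Brauer correspondent descends to $\Z_\ell$. We give a short proof of their theorem. We check that, over an algebraically closed field, the complex is isomorphic to its Frobenius twist, and then apply Lang's theorem once.
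\end{abstract}

\section{Introduction}

Brou\'e's abelian defect group conjecture is usually stated over a sufficiently large coefficient ring. Kessar and Linckelmann \cite{KL} suggested that this hypothesis can be dropped.

\begin{conjecture}\label{conj}
Over any complete discrete valuation ring, a block of a finite group with abelian defect groups is splendidly Rickard equivalent to its Brauer correspondent.
\end{conjecture}

For such blocks, Conjecture \ref{conj} implies Navarro's Galois refinement of the Alperin--McKay conjecture (\cite[Corollary 1.9]{KL}); further consequences are listed in \cite[\S1]{HLZ}. Known cases include symmetric groups \cite{CR}, blocks with cyclic defect groups \cite{KL} and $\ell$-nilpotent groups \cite{Miller}. For $\GL_n(q)$ in non-defining characteristic, Chuang and Rouquier constructed the equivalences over large rings (\cite[Theorem 7.20]{CR}), and Huang, Li and Zhang \cite{HLZ} descended them in the unipotent case. This paper gives a simpler proof of the latter result.

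We use the following notation throughout. Let $\ell$ be a prime and $q$ a prime power with $\ell\nmid q$. Let $\O'\supseteq\Z_\ell$ be a complete discrete valuation ring of characteristic $0$, with residue field $k'$ of characteristic $\ell$. We assume that $\O'$ contains a primitive $|G|$-th root of unity for each finite group $G$ that occurs. Let $\kk$ be an algebraic closure of $k'$, and let $\sigma$ be its automorphism $x\mapsto x^\ell$. A block is a primitive central idempotent, and a block of $\GL_n(q)$ is unipotent if it contains a unipotent character.

\begin{theorem}[{\cite[Theorem 1.2]{HLZ}}]\label{main}
Let $G=\GL_n(q)$. Suppose that $b$ is a unipotent block of $\O'G$ whose defect group $P$ is abelian, with Brauer correspondent $c$ in $\O'N_G(P)$. Let $X'$ be the Chuang--Rouquier complex for $b$ and $c$. Then $b$ and $c$ have coefficients in $\Z_\ell$, and $X'\cong\O'\otimes_{\Z_\ell}X$ for a splendid Rickard complex $X$ of $(\Z_\ell Gb,\Z_\ell N_G(P)c)$-bimodules.
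\end{theorem}

The next two remarks recall the definition of $X'$ and outline the proof.

\begin{remark}\label{construction}
We follow the proofs of \cite[Theorems 7.6 and 7.20]{CR}; the same description is used in \cite[\S\S3, 4]{HLZ}. The complex $X'$ is the lift of a complex over $k'$. Blocks, simple modules and indecomposable $\ell$-permutation modules over $k'$ remain such over $\kk$, so we may describe $\kk\otimes_{\O'}X'$ directly.

Write $G_m=\GL_m(q)$, and let $e$ be the order of $q$ modulo $\ell$. The block $b$ is labelled by an $e$-core $\kappa$ and a weight $w$, where $n=ew+|\kappa|$, and $w<\ell$ because $P$ is abelian. Let $Q$ be a Sylow $\ell$-subgroup of $G_e$ and put $H_e=N_{G_e}(Q)$. One may take $P=Q^w$, so that $N_G(P)=(H_e\wr S_w)\times G_{|\kappa|}$. For an $e$-core $\mu$, let $L_\mu$ be the simple module in the unipotent block of defect zero of $\kk G_{|\mu|}$ labelled by $\mu$. There are three ingredients.

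\smallskip\noindent(i) Rouquier's splendid Rickard complex $C=(U\to M)$ between the principal blocks of $\kk G_e$ and $\kk H_e$ (\cite[Theorem 10.1 and its proof]{Rou}). Here $U$ is a projective bimodule, and $M$ is the Green correspondent in $G_e\times H_e^\op$ of the principal block algebra of $\kk G_e$. Two terms suffice because $H_e$ is also the normaliser of the subgroup of order $\ell$ of $Q$. By \cite[Theorem 4.3]{Marcus}, $C\wr S_w$ is a splendid Rickard complex between the principal blocks of $G_e\wr S_w$ and $H_e\wr S_w$.

\smallskip\noindent(ii) A bimodule $T$ inducing a splendid Morita equivalence (\cite[Theorem 1 and Proposition 1]{Turner}, \cite{Miyachi}; for $e=1$ the equivalence goes back to \cite{Puig}). For a suitable $e$-core $\rho$, put $n'=ew+|\rho|$ and $N=(G_e\wr S_w)\times G_{|\rho|}\le G_{n'}$. Let $b'$ be the unipotent block of $\kk G_{n'}$ with core $\rho$. Then $T$ is the Green correspondent of $\kk G_{n'}b'$ in $G_{n'}\times N^\op$.

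\smallskip\noindent(iii) Complexes $\Theta_1,\dots,\Theta_s$ leading from $b'$ to $b$ through unipotent blocks of weight $w$ (\cite[Theorems 6.4 and 7.18]{CR}). Each is a reflection complex, as defined in Section \ref{s3}, or the dual of one. If $e=1$, then $b'=b$ and $s=0$.

\smallskip\noindent With this notation,
\begin{equation}\label{formula}
\kk\otimes_{\O'}X'\;\cong\;\Theta_s\otimes\cdots\otimes\Theta_1\otimes T\otimes\bigl((C\wr S_w)\otimes_\kk L_\rho\otimes_\kk L_\kappa^*\bigr),
\end{equation}
where the unmarked tensor products are over the intermediate group algebras. Our proof applies to every choice allowed in this construction.
\end{remark}

\begin{remark}
The proof in \cite{HLZ} realises each intermediate equivalence over $\F_\ell$. To do so it rebuilds the functors and adjunctions of the $\mathfrak{sl}_2$-categorification over $\F_\ell$, invokes the descent theorem for cyclic blocks \cite[Theorem 1.10]{KL}, and uses a version of Marcus's theorem over non-splitting fields. We need none of these. We stay over $\kk$, show that \eqref{formula} is isomorphic to its twist by $\sigma$, and descend only at the end. Since no cocycle condition is required, any factor determined up to isomorphism by $\sigma$-invariant data is dealt with at once. This covers the Green correspondents. It also covers $C$, because a two-term Rickard complex is determined by its terms.

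The tools are not new. Galois stability was used as a descent criterion for modules in \cite[\S6]{KL} and for complexes in \cite[Theorem 6 and Corollary 8]{Miller}. We derive the form we need from Lang's theorem by the classical argument. The open orbit argument for two-term complexes is taken from \cite[\S2]{DK}; see also \cite[\S3]{EJR}. It replaces the descent of differentials through projective covers in \cite{KL} and \cite[Theorem 3.2]{HLZ2}. As in \cite{HLZ}, we use the rationality of unipotent characters, the uniqueness of Green correspondents, and the fact that the formulas of \cite[\S7.3.1]{CR} have coefficients in $\F_\ell$.
\end{remark}

\section{Preliminaries}

\subsection{Notation}

Modules are finitely generated, complexes are bounded, and $\Ho$ denotes the homotopy category. Bimodules for finite groups $G$ and $H$ are viewed as modules for $G\times H^\op$. A bar denotes reduction to the residue field. The Noether--Deuring theorem (\cite[(19.25)]{Lam}) says that modules over a finite-dimensional algebra are isomorphic if they become so over an extension field. It applies to complexes too, since complexes in a fixed range of degrees are modules over a finite-dimensional algebra.

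\subsection{Splendid Rickard equivalences}

Let $A$ and $B$ be block algebras of $G$ and $H$. A complex $X$ of $(A,B)$-bimodules, with terms projective on each side, is a \emph{Rickard complex} if $X\otimes_BX^*$ and $X^*\otimes_AX$ are isomorphic to $A$ and $B$, respectively, plus contractible complexes of bimodules. It is \emph{splendid} if its terms are $\ell$-permutation modules for $G\times H^\op$. For a Rickard complex, $-\otimes_BX^*$ is an equivalence between homotopy categories of bimodules. Therefore
\begin{equation}\label{rigid}
\Hom_\Ho(X,X[i])\cong\Hom_\Ho(A,A[i])=0\qquad(i\neq0).
\end{equation}

\begin{theorem}[{Rickard \cite[Theorem 5.2]{Rickard}}]\label{lifting}
Let $A$ and $B$ be block algebras over $\Z_\ell$, or over $\O'$. Every splendid Rickard complex of $(\bar A,\bar B)$-bimodules lifts to a splendid Rickard complex of $(A,B)$-bimodules, and the lift is unique up to isomorphism.
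\end{theorem}

Rickard states this for principal blocks over large rings. We recall the argument to show that neither restriction is needed.

\begin{proof}
Let $\pi$ be a uniformiser. Recall that $\ell$-permutation modules lift uniquely, and that homomorphisms between them lift. Given a complex of such modules satisfying \eqref{rigid}, lift its terms, and lift its differential to a map $d$. If $d^2=\pi^mu$ with $m\ge1$, then \eqref{rigid} gives $v$ with $\bar u=\bar d\bar v+\bar v\bar d$, and $(d-\pi^mv)^2\equiv0\pmod{\pi^{m+1}}$. If $d$ and $d+\pi^mu$ both square to zero, then \eqref{rigid} gives $v$ with $\bar u=\bar v\bar d-\bar d\bar v$, and $1+\pi^mv$ conjugates the first to the second modulo $\pi^{m+1}$. By completeness the complex has a unique lift with $\ell$-permutation terms.

If $X$ is the lift of a splendid Rickard complex, its terms are projective on each side. Uniqueness, applied to the reductions of $X\otimes_BX^*$ and $X^*\otimes_AX$, shows that $X$ is a Rickard complex.
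\end{proof}

\subsection{The action of the Frobenius automorphism on complexes}

Let $Y$ be a complex of $\kk G$-modules. Its \emph{twist} ${}^\sigma Y$ is obtained by choosing bases and applying $\sigma$ to the matrices of the group elements and of the differential. We call $Y$ \emph{stable} if ${}^\sigma Y\cong Y$. Equivalently, there is a bijective $\sigma$-semilinear chain map $\phi\colon Y\to Y$ commuting with $G$. We also let $\sigma$ act on $\kk G$ coefficientwise. Twisting sends modules in a block $\beta$ to modules in $\sigma(\beta)$.

\begin{proposition}\label{criterion}
Let $b$ and $c$ be blocks of $\O'G$ and $\O'H$ with coefficients in $\Z_\ell$. Let $X'$ be a splendid Rickard complex of $(\O'Gb,\O'Hc)$-bimodules such that $Y=\kk\otimes_{\O'}X'$ is stable. Then $X'\cong\O'\otimes_{\Z_\ell}X$ for a splendid Rickard complex $X$ of $(\Z_\ell Gb,\Z_\ell Hc)$-bimodules.
\end{proposition}

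\begin{proof}
Choose $\phi$ as above. In a basis of a term of $Y$ it has the form $v\mapsto\alpha\,\sigma(v)$ with $\alpha\in\GL_m(\kk)$. By Lang's theorem \cite{Lang}, the map $g\mapsto g\,\sigma(g)^{-1}$ of $\GL_m(\kk)$ is surjective. If $\alpha=g\,\sigma(g)^{-1}$, the columns of $g$ form a basis fixed by $\phi$. Hence the fixed points of $\phi$ form a complex $Y_0$ of $(\F_\ell G\bar b,\F_\ell H\bar c)$-bimodules with $\kk\otimes_{\F_\ell}Y_0\cong Y$.

We check that $Y_0$ is a splendid Rickard complex. A module is $\ell$-permutation (resp.\ projective) exactly when its restriction to a Sylow $\ell$-subgroup is a permutation (resp.\ free) module. By Noether--Deuring, both conditions pass from the terms of $Y$ to those of $Y_0$. Let $d$ be the differential of $Y_0\otimes_{\F_\ell H}Y_0^*$. The linear equation $dhd=d$, for a bimodule map $h$ of degree $-1$, has a solution over $\kk$, hence over $\F_\ell$. So this complex is the sum of its homology and a contractible complex. By Noether--Deuring, the homology is $\F_\ell G\bar b$ in degree $0$. The other tensor product is treated in the same way.

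Lift $Y_0$ to $X$ by Theorem \ref{lifting}. The reductions of $\O'\otimes_{\Z_\ell}X$ and $X'$ are isomorphic over $\kk$, hence over $k'$. The uniqueness in Theorem \ref{lifting} completes the proof.
\end{proof}

\begin{proposition}\label{rules}
\begin{enumerate}
\item[\rm(i)] Duals and tensor products (over $\kk$ or over a group algebra) of stable complexes are stable. If a complex $C$ of bimodules is stable, so is $C\wr S_w$.
\item[\rm(ii)] An indecomposable module is stable if and only if its Green correspondent is stable.
\item[\rm(iii)] A Rickard complex $C=(U\xrightarrow{d}M)$ over $\kk$ is stable if $U$ and $M$ are stable.
\end{enumerate}
\end{proposition}

\begin{proof}
Twisting is an additive self-equivalence which commutes with duality, tensor products, induction and restriction. In particular it preserves vertices and commutes with the Green correspondence. This gives (ii) and the first part of (i). The complex $C\wr S_w$ is induced from $C^{\otimes w}$, on which $S_w$ permutes the factors with signs. The map $\phi^{\otimes w}$ commutes with these signed permutations, so (i) follows.

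In (iii), stability of the terms gives ${}^\sigma C\cong(U\xrightarrow{d'}M)$ for some $d'$. The case $i=1$ of \eqref{rigid} reads
\[
\Hom(U,M)=\End(M)\,d+d\,\End(U).
\]
The right side is the image of the differential of the orbit map of $d$ under $\Aut(M)\times\Aut(U)$. So the orbit of $d$ is Zariski open in $\Hom(U,M)$. The twist ${}^\sigma C$ also satisfies \eqref{rigid}, so the orbit of $d'$ is open as well. Two nonempty open subsets of an affine space meet. Hence the orbits coincide and ${}^\sigma C\cong C$.
\end{proof}

\subsection{Coefficients of block idempotents}

\begin{proposition}\label{blocks}
A unipotent block $b$ of $\O'G_m$ and its Brauer correspondent $c$ have coefficients in $\Z_\ell$. In particular, $\sigma$ fixes $\bar b$, and the bimodule $\kk G_m\bar b$ is stable.
\end{proposition}

\begin{proof}
Unipotent characters of $G_m$ are integral combinations of permutation characters \cite{Steinberg}, so they take values in $\Z$. Hence the central character $\omega\colon Z(\kk G_m)\to\kk$ of $\bar b$ sends class sums into $\F_\ell$, and so commutes with $\sigma$. Thus $\omega(\sigma(\bar b))=1$, which means that $\sigma(\bar b)=\bar b$. Therefore $\bar b$ has coefficients in $\F_\ell$. So does $\bar c={\rm Br}_P(\bar b)$, where $P$ is the defect group. Central idempotents lift uniquely, both to $\Z_\ell$ and to $\O'$, so $b$ and $c$ have coefficients in $\Z_\ell$.
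\end{proof}

\section{On reflection complexes between unipotent blocks}\label{s3}

In this section $e>1$. We first recall the definitions from \cite[\S\S6.1 and 7.3.1]{CR}.

For an $\ell'$-group $K$, write $\hat K=|K|^{-1}\sum_{g\in K}g$. Let $K_m\le G_m$ be the group of matrices that agree with the identity outside the last column, and let $V_m$ be its unitriangular subgroup. Put $u_m=\hat K_m$, and let $z_m$ be the sum of the unipotent blocks of $\kk G_m$. The bimodules
\[
E=\bigoplus_{m\ge1}z_m\,\kk G_m\,u_m,\qquad F=\bigoplus_{m\ge1}u_m\,\kk G_m\,z_m
\]
over $\bigoplus_m\kk G_mz_m$ form an adjoint pair. The unit is multiplication by $u_mz_m$, and the counit $\varepsilon$ is the multiplication map. We write tensor products of $E$ and $F$ by juxtaposition. Endomorphisms $\xi$ of $E$ and $\tau$ of $E^2$ are given by right multiplication by
\[
q^{m-1}\,u_m\,\widehat{{}^tV_m}\,u_m\qquad\text{and}\qquad q\,u_mu_{m-1}\,(m-1,m)\,u_mu_{m-1},
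\]
respectively. Adjunction gives corresponding endomorphisms of $F$ and $F^2$. Through $\tau$, the Hecke algebra of $S_i$, with standard basis $(\tau_x)$, acts on $E^i$ and $F^i$. Put
\[
\gamma_i^+=\sum_{x\in S_i}\tau_x,\qquad\gamma_i^-=\sum_{x\in S_i}(-q)^{-l(x)}\tau_x .
\]

As for Hecke algebras of symmetric groups, the simple reflections are indexed by the powers $a$ of $q$ in $\kk$; see \cite[\S7.2 and the proof of Lemma 7.16]{CR}. Fix such an $a$, and let $E_a$ and $F_a$ be the generalised $a$-eigenspaces of $\xi$. Let $\beta$ be a unipotent block, of weight $-\lambda$ for the $\mathfrak{sl}_2$-action defined by $E_a$ and $F_a$. The \emph{reflection complex} $\Theta$ attached to $a$ and $\beta$ has terms
\[
\Theta^{-i}=\text{the image of }\gamma^-_{\lambda+i}\otimes\gamma^+_i\text{ on }E_a^{\lambda+i}F_a^i\beta\qquad(i\ge0,\ \lambda+i\ge0),
\]
and is zero in other degrees. Its differential is the restriction of $1\otimes\varepsilon\otimes1$, with $\varepsilon$ applied to the middle pair $EF$.

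\begin{proposition}\label{reflection}
Every reflection complex is stable.
\end{proposition}

\begin{proof}
By Proposition \ref{blocks}, $\sigma$ fixes $\beta$ and each $z_m$, and it clearly fixes each $u_m$. So it acts coefficientwise on $E$ and $F$. This gives a semilinear bijection $\phi$ of each $E^jF^i\beta$ which commutes with the group actions. The elements defining $\xi$, $\tau$ and the unit have coefficients in $\F_\ell$, so $\phi$ commutes with these maps, and it commutes with $\varepsilon$. It then commutes with the endomorphisms obtained by adjunction, which are composites of them. Since $a$ and $q$ lie in $\F_\ell$, the map $\phi$ preserves the generalised $a$-eigenspaces and commutes with the $\gamma^\pm_i$. Thus it restricts to a semilinear automorphism of the complex $\Theta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the notation of Remark \ref{construction}.

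\begin{proposition}\label{cyclic}
The complex $C=(U\to M)$ is stable.
\end{proposition}

\begin{proof}
The bimodule $M$ is stable by Propositions \ref{blocks} and \ref{rules}\,(ii). By Proposition \ref{rules}\,(iii), it remains to treat $U$. A projective module is determined by its top. So it suffices to show that the simple modules in the principal blocks of $\kk H_e$ and $\kk G_e$ are stable.

Identify $\F_q^e$ with $\F_{q^e}$, so that $Q$ is the Sylow $\ell$-subgroup of $\F_{q^e}^\times$. Every nontrivial subgroup of $Q$ generates the field $\F_{q^e}$ over $\F_q$, and so has normaliser $H_e=\F_{q^e}^\times\rtimes C_e$ in $G_e$. Modules in the principal block of $\kk H_e$ are inflated from $Q\rtimes C_e$. The indecomposable ones are uniserial, and are determined by their length and their top (\cite[\S6]{Alperin}). The top is a linear character of $C_e$, and it takes values in $\F_\ell$ because $e\mid\ell-1$. Hence all these indecomposable modules are stable.

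A simple module in the principal block of $\kk G_e$ is not projective, since $Q\ne1$. It therefore has a Green correspondent in $H_e$, which lies in the principal block by Brauer's third main theorem. By Proposition \ref{rules}\,(ii), the simple module is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{blocks}, $b$ and $c$ have coefficients in $\Z_\ell$. Consider the factors in \eqref{formula}. The $\Theta_j$ are stable by Propositions \ref{reflection} and \ref{rules}\,(i), and $C\wr S_w$ is stable by Propositions \ref{cyclic} and \ref{rules}\,(i). The bimodule $T$ is stable because it is the Green correspondent of the stable bimodule $\kk G_{n'}b'$. Each of $L_\rho$ and $L_\kappa$ is the only simple module in a block fixed by $\sigma$, and so is stable. By Proposition \ref{rules}\,(i), $\kk\otimes_{\O'}X'$ is stable. Proposition \ref{criterion} now gives the required complex $X$.
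\end{proof}

\end{document}
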